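\documentclass{amsart}
\usepackage{amssymb,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Spinc}{{\rm Spin^c}}

\begin{document}

\title{Rational slice genus and Turaev's function in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu and Yang bounded the rational slice genus of a knot in a rational homology 3-sphere $Y$ by differences of $d$-invariants, for surfaces in $Y\times I$ with the same boundary as a rational Seifert surface. We remove the boundary condition: the bound holds for folded surfaces of any degree in any homology cobordism, and it improves by a writhe term. Hence Floer simple knots in $L$-spaces minimize the unrestricted rational slice genus in their homology classes, as asked by Hedden and Raoux. For these classes the minimal genus is the same in $Y$ and in $Y\times I$. We then show that this equality fails in general, by an arbitrarily large amount, even with the boundary condition and with $H_1(Y)=\Z_2$. In particular, a non-orientable surface in $Y\times I$ can be essential and yet have much smaller genus than every non-orientable surface in $Y$.
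\end{abstract}

\maketitle

\section{Introduction}

This paper compares the minimal genus of a torsion homology class in a 3-manifold $Y$ with its minimal genus in $Y\times I$. We first prove a general 4-dimensional lower bound, under which the two agree for the classes of Floer simple knots. We then construct examples in which they differ.

Let $K$ be a knot of order $p$ in a rational homology 3-sphere $Y$. The kernel of $H_1(\partial N(K))\to H_1(Y-N^\circ(K))$ is generated by a multiple $k\lambda_r$ of the \emph{rational longitude}. A \emph{rational Seifert surface} is a connected oriented surface $S$ in the exterior of $K$ bounded by $k$ parallel copies of $\lambda_r$. The rational Seifert genus \cite{CG} and Turaev's function \cite{Tur} are
\[
\|K\|_Y=\min_S\frac{-\chi(S)}{2p},\qquad \Theta_Y(a)=\min_{[K]=a}2\|K\|_Y .
\]
For $a\in H_1(Y)$, put
\[
\Delta_Y(a)=\max_{\s\in\Spinc(Y)}\{d(Y,\s)-d(Y,\s+PD(a))\}.
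\]
Ni and Wu \cite{NW} proved that $2\|K\|_Y+1\geq\Delta_Y([K])$, with equality when $K$ is \emph{Floer simple}. By this we mean that $Y$ is an $L$-space and $\widehat{HFK}(Y,K)$ has rank $|H_1(Y)|$.

There are two 4-dimensional versions of $\|K\|_Y$. Following Hedden and Raoux \cite{HR}, a \emph{rational slice surface of degree $q\geq1$} for $K$ is a properly embedded oriented surface $\Sigma\subset Y\times I$, without closed components, whose boundary is a closed $q$-braid in $N(K)\times\{1\}$. Set
\[
\|K\|_{Y\times I}=\inf_{\Sigma}\frac{-\chi(\Sigma)}{2q},
\]
where both the degree and the braid may vary. Wu and Yang \cite{WY} consider only \emph{Seifert framed} surfaces, which are connected and have the same boundary as a rational Seifert surface. The resulting minimum is written $\|K\|^\partial_{Y\times I}$. We have $\|K\|_{Y\times I}\leq\|K\|^\partial_{Y\times I}\leq\|K\|_Y$, and the first inequality can be strict even in $S^3$ \cite{HR}. Taking the infimum of twice these quantities over the knots in a class $a$ gives
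\[
\Theta_{Y\times I}(a)\leq\Theta^\partial_{Y\times I}(a)\leq\Theta_Y(a).
\]

\begin{theorem}{\rm \cite{WY}}\label{thm:WY}
Every knot $K$ in a rational homology 3-sphere $Y$ satisfies
\[
\Delta_Y([K])\leq 2\nu^+(Y,K)\leq 2\|K\|^\partial_{Y\times I}+1 .
\]
\end{theorem}

Park, Wu and Yang \cite{PWY} have since used this to compute the Seifert framed genus of certain local knots and connected sums. For the unrestricted genus, Hedden and Raoux proved $\tau_{\max}(K)-\tau_{\min}(K)\leq2\|K\|_{Y\times I}+1$. This determines $\|K\|_{Y\times I}$ for a Floer simple knot, but the left side depends on the knot and not only on its class. They asked whether Floer simple knots minimize $\|K\|_{Y\times I}$ in their homology classes \cite[Section 1.1]{HR}. Earlier, Levine, Ruberman and Strle \cite{LRS} had proved a $d$-invariant bound for closed non-orientable surfaces in homology cobordisms, which corresponds to degree two.

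\bigskip
Our first theorem treats all degrees and all braids, and it does not require the knot to lie in the boundary. Let $W$ be a homology cobordism from $Y_0$ to $Y$. A \emph{folded surface of degree $q$} in $W$ consists of a knot $K$ in the interior of $W$, a tubular neighborhood $S^1\times B^3$ of $K$, and a properly embedded oriented surface $\Sigma$ in the complement of this neighborhood. We require that $\Sigma$ have no closed components and that $\partial\Sigma$ be a closed $q$-braid in $S^1\times D^2\subset S^1\times S^2$. One should picture $q$ sheets meeting along the \emph{singular circle} $K$. In Section \ref{sec:writhe} we associate a rational number $w(\Sigma)$, the \emph{writhe}, to each folded surface and each rational slice surface. It vanishes for Seifert framed surfaces.

\begin{theorem}\label{thm:d}
Let $W$ be a homology cobordism from $Y_0$ to a rational homology 3-sphere $Y$. If $\Sigma$ is a folded surface of degree $q$ in $W$ whose singular circle represents $a\in H_1(W)\cong H_1(Y)$, then
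\[
\Delta_Y(a)\leq 1-\frac{\chi(\Sigma)+|w(\Sigma)|}{q}.
\]
\end{theorem}

For $q=2$ this contains the genus bound of \cite[Theorem A]{LRS}. It also answers the question of Hedden and Raoux for Floer simple knots in $L$-spaces.

\begin{corollary}\label{cor:simple}
Every knot $K$ in a rational homology 3-sphere $Y$ satisfies
\[
2\|K\|_{Y\times I}+1\geq\Delta_Y([K]).
\]
If $a$ is represented by a Floer simple knot, then that knot minimizes $\|\cdot\|_{Y\times I}$ in the class $a$, and
\[
\Theta_{Y\times I}(a)=\Theta^\partial_{Y\times I}(a)=\Theta_Y(a)=\Delta_Y(a)-1 .
\]
This applies to every class in every lens space.
\end{corollary}

\begin{remark}
In \cite{HR}, the contribution $-\chi$ of each component is replaced by $\max\{-\chi,0\}$. This can only increase the genus, so our lower bounds remain valid. Floer simple knots remain minimizers, with value $\max\{0,(\Delta_Y(a)-1)/2\}$.
\end{remark}

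The $\nu^+$ bound also extends. Here the writhe term is needed, and it cancels between a knot and its mirror.

\begin{theorem}\label{thm:nu}
Let $\Sigma$ be a rational slice surface of degree $q$ for $K\subset Y$, in $Y\times I$ or in any homology cobordism ending at $Y$. Then
\[
2\nu^+(Y,K)\leq1-\frac{\chi(\Sigma)+w(\Sigma)}{q},\qquad
2\nu^+(-Y,-K)\leq1-\frac{\chi(\Sigma)-w(\Sigma)}{q}.
\]
Consequently $\nu^+(Y,K)+\nu^+(-Y,-K)\leq2\|K\|_{Y\times I}+1$.
\end{theorem}

The case $w=0$ recovers the second inequality of Theorem \ref{thm:WY}. The result has content already in $S^3$, where $\tau_{\max}-\tau_{\min}$ always vanishes. For example, it gives $\|T_{2,2g+1}\|_{S^3\times I}\geq(g-1)/2$.

\bigskip
Corollary \ref{cor:simple} suggests the stronger statement that $\Theta_{Y\times I}=\Theta_Y$ for every $Y$. The analogous statement for integral classes in $H_2$ is true, by Gabai's theorem on the singular Thurston norm \cite{Gabai}. For non-orientable surfaces in lens spaces, it is shown in \cite{LRS} that the minimal genus found by Bredon and Wood \cite{BW} does not drop in $Y\times I$. Our last theorem shows that the general statement is false.

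\begin{theorem}\label{thm:gap}
For every $m\geq1$ there is a closed oriented 3-manifold $Y$ with $H_1(Y)=\Z_2$ and the following properties.
\begin{enumerate}
\item The nonzero class $a\in H_1(Y)$ satisfies
\[
\Theta_{Y\times I}(a)\leq\Theta^\partial_{Y\times I}(a)\leq\Theta_Y(a)-m .
\]
\item For some $h$, the generator of $H_2(Y\times I;\Z_2)$ is represented by a smoothly embedded connected non-orientable surface of genus $h$ and normal Euler number zero, while every closed connected non-orientable surface embedded in $Y$ has genus at least $h+2m$.
\end{enumerate}
\end{theorem}

Thus no lower bound that is valid for rational slice surfaces can compute Turaev's function in general, even up to a bounded error. Our examples have order two; we do not know whether equality can fail for a class of odd order.

\bigskip
The proofs have the following steps.
\begin{enumerate}
\item We attach a 2-handle along $K$ with a very large framing. With respect to that framing the boundary braid is negative, so $\Sigma$ closes up to a surface whose genus depends on the braid only through its exponent sum. Using bands to compare an arbitrary braid with a standard one is an idea from \cite{HR}; see also \cite{VC}, and \cite{Wu} for the behavior of $\nu^+$ under cabling.
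\item We remove a neighborhood of the closed surface and apply the inequality for negative semi-definite 4-manifolds. This is the method of Ozsv\'ath and Szab\'o's proof of the Thom conjecture \cite{OSa}; compare \cite{Ras}. As in \cite{LRS}, we use a $\Spinc$ structure that differs by $PD(a)$ at the two ends of the cobordism.
\item For Theorem \ref{thm:gap}, we immerse a surface in a handlebody so that it lifts to an embedding in dimension four, but its double curves cannot be resolved compatibly at the triple points. We then enlarge the handlebody to a closed manifold without creating better surfaces.
\end{enumerate}

\subsection{Organization.} Section \ref{sec:writhe} defines the writhe and closes up the surface. Section \ref{sec:adj} proves the inequality for correction terms. Section \ref{sec:triple} contains the construction with triple points, and Section \ref{sec:closed} builds the manifolds of Theorem \ref{thm:gap}. The main theorems are deduced in Section \ref{sec:proofs}.

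\subsection{Notation.} Manifolds and embeddings are smooth. Homology has integer coefficients unless others are shown, and homology cobordisms are integral. We write $N(K)$ for a tubular neighborhood, $N^\circ(K)$ for its interior, $\mu$ for a meridian and $\lambda$ for a framing. The genus of a closed connected non-orientable surface is $2-\chi$. Restrictions of a $\Spinc$ structure are denoted by the same letter. The symmetries $d(Y,J\s)=d(Y,\s)=-d(-Y,\s)$, where $J$ is conjugation, give
\begin{equation}\label{eq:sym}
\Delta_Y(a)=\Delta_Y(-a)=\Delta_{-Y}(a).
\end{equation}

\section{Rational slice surfaces and writhe}\label{sec:writhe}

The following setting covers both kinds of surface. Let $Z$ be a compact oriented 4-manifold and $\V\subset\partial Z$ a solid torus with oriented core. Let $\Sigma\subset Z$ be a properly embedded oriented surface, without closed components, whose boundary is a closed $q$-braid in $\V$. For a rational slice surface in $W$, take $Z=W$ and $\V=N(K)$. For a folded surface, take $Z=W-N^\circ(K)$ and $\V=S^1\times D^2$.

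A framing $\lambda$ of the core of $\V$ presents $\partial\Sigma$ as the closure of a braid $\beta_\lambda\in B_q$. Write ${\rm wr}(\beta_\lambda)$ for its exponent sum. Let $X_\lambda$ be obtained from $Z$ by attaching a 2-handle along $\V$ with framing $\lambda$. The class $\frac1q[\Sigma]\in H_2(Z,\V;\Q)$ and the core of the handle together define a class $D\in H_2(X_\lambda;\Q)$. Put
\[
n=n(\lambda)=D\cdot D .
\]
For a rational slice surface, $n$ is the rational linking number of $K$ with $\lambda$.

\begin{definition}
The \emph{writhe} of $\Sigma$ is $w(\Sigma)={\rm wr}(\beta_\lambda)+q(q-1)\,n(\lambda)$. We also abbreviate
\[
\rho(\Sigma)=1-\frac{\chi(\Sigma)+w(\Sigma)}{q}.
\]
\end{definition}

\begin{lemma}\label{lem:w}
The writhe is independent of $\lambda$. It changes sign when the orientation of $Z$ is reversed, and it is unchanged when the orientations of $\Sigma$ and of the core of $\V$ are reversed. It vanishes for a Seifert framed rational slice surface.
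\end{lemma}

\begin{proof}
Replacing $\lambda$ by $\lambda+\mu$ increases $n$ by one and multiplies $\beta_\lambda$ by a negative full twist, whose exponent sum is $-q(q-1)$. Reversing $Z$ changes the signs of both ${\rm wr}(\beta_\lambda)$ and $n$, while reversing $\Sigma$ and the core changes neither. In the Seifert framed case, write $k\lambda_r=q\lambda+r\mu$. Then $n=-r/q$ and $\beta_\lambda=(\sigma_1\cdots\sigma_{q-1})^r$, so $w=r(q-1)-r(q-1)=0$.
\end{proof}

\begin{lemma}\label{lem:close}
For all sufficiently large $n$, the manifold $X_\lambda$ contains a closed connected oriented surface $\widehat\Sigma$ with $[\widehat\Sigma]=qD$ and
\[
\widehat\Sigma\cdot\widehat\Sigma+\chi(\widehat\Sigma)=q\,(n+2-\rho(\Sigma)).
\]
\end{lemma}

\begin{proof}
Any braid becomes positive after multiplication by enough full twists \cite{Garside}. So for large $n$, the braid $\beta_\lambda$ is a word in the $\sigma_i^{-1}$ that involves every generator. The length of this word is
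\[
b=-{\rm wr}(\beta_\lambda)=q(q-1)n-w(\Sigma).
\]
In a collar $\V\times I$, remove its crossings with $b$ bands. This leaves $q$ parallel copies of $\lambda$, which we cap with $q$ disjoint copies of the core of the handle. The bands and disks form a connected surface, and every component of $\Sigma$ has boundary, so the resulting closed surface $\widehat\Sigma$ is connected. Its class is $qD$ because $H_2(\V)=0$. Finally,
\[
\widehat\Sigma\cdot\widehat\Sigma+\chi(\widehat\Sigma)=q^2n+\chi(\Sigma)+q-b=qn+q+\chi(\Sigma)+w(\Sigma).\qedhere
\]
\end{proof}

\section{Correction terms and adjunction inequality}\label{sec:adj}

We use the bottom correction term $d_b$ of a 3-manifold with standard $HF^\infty$ and a torsion $\Spinc$ structure. A manifold has standard $HF^\infty$ when its triple cup product vanishes, as it does for a circle bundle of nonzero Euler number over an oriented surface. The invariant $d_b$ is additive under connected sum, is invariant under conjugation, and equals $d$ for rational homology spheres. These facts are collected in \cite[Section 3]{LRS}.

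\begin{theorem}{\rm \cite[Theorem 9.15 and Lemma 9.17]{OSa}}\label{thm:OS}
\begin{enumerate}
\item Let $X'$ be a negative semi-definite 4-manifold with $b_1(X')=0$, whose boundary is connected and has standard $HF^\infty$. If $\vv\in\Spinc(X')$ is torsion on $\partial X'$, then
\[
c_1(\vv)^2+b_2^-(X')\leq4d_b(\partial X',\vv)+2b_1(\partial X').
\]
\item Let $N$ be the disk bundle of Euler number $-e<0$ over a closed oriented surface of genus $g$, with $e\geq2g$. If $c_1(\vv)$ evaluates to $\pm(e-2g)$ on the zero section, then
\[
d_b(\partial N,\vv)=\frac14-\frac{g^2}{e}-\frac e4 .
\]
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:adj}
Let $X$ be a connected cobordism between rational homology 3-spheres $Y_0$ and $Y_1$, with $b_1(X)=0$ and $b_2^+(X)=1$. Let $\widehat\Sigma\subset X$ be a closed connected oriented surface with $e=\widehat\Sigma\cdot\widehat\Sigma>0$. If $\vv\in\Spinc(X)$ satisfies $|\langle c_1(\vv),[\widehat\Sigma]\rangle|<e+\chi(\widehat\Sigma)$, then
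\begin{equation}\label{eq:adj}
d(Y_1,\vv)-d(Y_0,\vv)\geq\frac{c_1(\vv)^2-\sigma(X)}4 .
\end{equation}
\end{proposition}

\begin{proof}
Put $u=|\langle c_1(\vv),[\widehat\Sigma]\rangle|$ and let $g$ be the genus of $\widehat\Sigma$. Since $u\equiv e\pmod 2$, the hypothesis says $u\leq e-2g$. After adding trivial handles to $\widehat\Sigma$, we may assume $u=e-2g$.

Let $Q=\partial N(\widehat\Sigma)$. Remove $N^\circ(\widehat\Sigma)$ from $X$, together with neighborhoods of two arcs joining the three boundary components. The result $X'$ has boundary $Y_1\#(-Y_0)\#(-Q)$, whose first Betti number is $2g$. The meridian of $\widehat\Sigma$ is torsion in $H_1(Q)$, so $b_1(X')=0$. Modulo its radical, the rational intersection form of $X'$ is the orthogonal complement of $[\widehat\Sigma]$ in that of $X$. Thus $X'$ is negative semi-definite, $b_2^-(X')=1-\sigma(X)$, and
\[
c_1(\vv|_{X'})^2=c_1(\vv)^2-u^2/e .
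\]
The manifold $-Q$ bounds the disk bundle of Euler number $-e$, so Theorem \ref{thm:OS} gives
\begin{align*}
c_1(\vv)^2-\frac{u^2}{e}+1-\sigma(X)&\leq4d(Y_1,\vv)-4d(Y_0,\vv)+1-\frac{4g^2}{e}-e+4g\\
&=4d(Y_1,\vv)-4d(Y_0,\vv)+1-\frac{u^2}{e}.\qedhere
\end{align*}
\end{proof}

Combining this with Lemma \ref{lem:close} gives the form that we will use.

\begin{corollary}\label{cor:adj}
In the setting of Section \ref{sec:writhe}, let $n>0$ be sufficiently large, and suppose $X_\lambda$ is contained in a cobordism $X$ as in Proposition \ref{prop:adj}. If
\[
|\langle c_1(\vv),D\rangle|=n-2A\qquad\text{with}\qquad 2A>\rho(\Sigma)-2,
\]
then \eqref{eq:adj} holds for $\vv$.
\end{corollary}

\section{Triple points in a handlebody}\label{sec:triple}

We turn to the construction behind Theorem \ref{thm:gap}. This section and the next use no Floer homology.

\subsection{The diagram of a triple point}
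The three coordinate disks in the unit ball $B\subset\mathbb R^3$ meet $\partial B$ in three great circles. These cut $\partial B$ into eight triangles. Orient the circles so that they wind in the same direction around the axis through $(1,1,1)$, and orient the disks accordingly. The circles then form the shadow of the closed braid $(\sigma_1\sigma_2)^3$.

Give the three disks distinct constant heights in $(0,1)$, and call the higher strand at each crossing the over-strand. For a suitable order of the heights, the diagram is the closure of
\[
\sigma_1\,\sigma_2\,\sigma_1\,\sigma_2^{-1}\,\sigma_1^{-1}\,\sigma_2^{-1}.
\]
Indeed, in this word the first strand passes over the other two, and the second passes over the third. Call the crossings $c_1,\dots,c_6$ in the order written. The first three are positive and the last three are negative.

Each crossing has an oriented and an unoriented smoothing. For $U\subset\{1,\dots,6\}$, let $s(U)$ be the number of circles obtained by using the unoriented smoothing exactly at the $c_i$ with $i\in U$.

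\begin{lemma}\label{lem:state}
Suppose that $U$ contains both or neither of $3,4$, and both or neither of $1,6$. Then
\[
s(U)\leq3-|U\cap\{2,5\}|,
\]
with equality if $U\subset\{2,5\}$.
\end{lemma}

\begin{proof}
The smoothed diagram is the closure of a word in the Temperley--Lieb diagrams on three strands. The word has one letter for each $i\in U$, namely $E_1$ for odd $i$ and $E_2$ for even $i$. The closures of $1$, $E_i$ and $E_1E_2$ have $3$, $2$ and $1$ circles. We have $E_1E_2E_1=E_1$ and $E_2E_1E_2=E_2$, and $E_i^2$ is $E_i$ with one extra circle. This gives the sixteen values in Table \ref{tab}.
\end{proof}

\begin{table}[ht]
\centering
\renewcommand\arraystretch{1.3}
\begin{tabular}{c|cccc}
 & $\emptyset$ & $\{2\}$ & $\{5\}$ & $\{2,5\}$\\ \hline
$\emptyset$ & $1$ \ (3) & $E_2$ \ (2) & $E_1$ \ (2) & $E_2E_1$ \ (1)\\
$\{3,4\}$ & $E_1E_2$ \ (1) & $E_2E_1E_2$ \ (2) & $E_1E_2E_1$ \ (2) & $(E_2E_1)^2$ \ (1)\\
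$\{1,6\}$ & $E_1E_2$ \ (1) & $E_1E_2^2$ \ (2) & $E_1^2E_2$ \ (2) & $(E_1E_2)^2$ \ (1)\\
$\{1,3,4,6\}$ & $E_1^2E_2^2$ \ (3) & $E_1E_2E_1E_2^2$ \ (2) & $E_1^2E_2E_1E_2$ \ (2) & $(E_1E_2)^3$ \ (1)
\end{tabular}
\vspace{1.5mm}
\caption{The word for $U$, with $s(U)$ in parentheses. The set $U$ is the union of the row and column labels.}
\label{tab}
\end{table}

\subsection{An immersed surface}
Fix $m\geq1$ and take copies $B_i$ of $B$, for $i\in\Z/2m$. Form an oriented handlebody $H$ by attaching $6m$ one-handles along small disks about the crossings:
\begin{itemize}
\item on each $B_i$, one handle joins $c_3$ to $c_4$, and another joins $c_6$ to $c_1$;
\item for each $j$, one handle joins $c_2$ on $B_{2j}$ to $c_2$ on $B_{2j+1}$, and another joins $c_5$ on $B_{2j+1}$ to $c_5$ on $B_{2j+2}$.
\end{itemize}
We call these the $4m$ \emph{loop handles} and the $2m$ \emph{connecting handles}. Each handle $D^2\times I$ contains two strips, the products of $I$ with two perpendicular diameters. Attach it so that the \emph{upper} strip joins the over-strands and the \emph{lower} strip joins the under-strands. There are two such attachments, differing by a half turn at one end. Choose the one for which the lower strip is compatible with the orientations of the disks.

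The handle identifies its two attaching disks by an orientation-reversing map, and this map reverses the under-strand. It therefore reverses the over-strand if the two crossings have opposite signs, and preserves it if they have the same sign. A loop handle joins crossings of opposite signs, and a connecting handle joins crossings of the same sign. Hence:
\begin{itemize}
\item[(L)] In a loop handle, the upper strip is compatible with the orientations of the disks. The oriented smoothing at one end corresponds to the oriented smoothing at the other.
\item[(C)] In a connecting handle, the upper strip is incompatible with the orientations of the disks. The oriented smoothing at one end corresponds to the unoriented smoothing at the other.
\end{itemize}

The $6m$ disks and $12m$ strips form a surface $P$ with an immersion $\varphi\colon P\to H$, and
\[
\chi(P)=-6m .
\]
Its boundary $\gamma$ is embedded in $\partial H$. Extend the heights of the disks linearly along the strips, to a function $t\colon P\to(0,1)$. The upper strip is higher than the lower strip along every handle, so
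\[
(\varphi,t)\colon P\to H\times I\quad\text{is an embedding.}
\]
Inside $H$ itself one cannot do as well.

\begin{proposition}\label{prop:H}
Every properly embedded surface $S\subset H$, orientable or not, with $\partial S=\gamma$ and no closed components has $\chi(S)\leq-8m$. Equality holds for some such surface $S_1$.
\end{proposition}

\begin{proof}
Make $S$ transverse to the cocores of the handles. If there is a closed curve of intersection, surger along an innermost one. This raises $\chi$ by two and creates at most one closed component. Discarding that component lowers $\chi$ by at most two. So we may assume that $S$ meets each cocore in exactly two arcs.

These arcs specify a smoothing at both ends of each handle, and hence a set $U_i$ for each ball $B_i$. Cut $H$ along the cocores. The part of $S$ in the $i$-th ball has $s(U_i)$ boundary circles, so its Euler characteristic is at most $s(U_i)$. By (L), Lemma \ref{lem:state} applies to each $U_i$. By (C), each connecting handle has the unoriented smoothing at exactly one end, so $\sum_i|U_i\cap\{2,5\}|=2m$. We cut along $12m$ arcs, and therefore
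\[
\chi(S)\leq\sum_i s(U_i)-12m\leq6m-2m-12m=-8m .
\]
For equality, take $U_i=\{2,5\}$ for even $i$ and $U_i=\emptyset$ for odd $i$, and fill the circles with disjoint disks.
\end{proof}

\begin{lemma}\label{lem:inj}
Every component of $\gamma$ and of $\partial H-\gamma$ is $\pi_1$-injective in $H$.
\end{lemma}

\begin{proof}
The surface $\partial H-\gamma$ is a thickened trivalent graph. It has a vertex for each triangle of each diagram, and four edges along each handle. The corners of a triangle are three distinct crossings, so this graph immerses in the core graph of $H$. Immersions of graphs are $\pi_1$-injective. The components of $\gamma$ are boundary curves of the thickened graph, which has no disk components.
\end{proof}

\section{Non-orientable surfaces in a rational homology sphere}\label{sec:closed}

We now place $H$ in a closed manifold so that Proposition \ref{prop:H} controls all closed non-orientable surfaces. The following standard lemma will be used twice.

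\begin{lemma}\label{lem:min}
Let $N$ be a compact orientable 3-manifold with $H_2(N;\Z_2)=\Z_2$. Let $\A\subset N$ be a properly embedded two-sided surface with $\pi_1$-injective components. Among closed connected surfaces representing the nonzero class, choose $G$ with maximal Euler characteristic, and then with the fewest curves of intersection with $\A$. Then $G$ has no compressing disk, and every curve of $G\cap\A$ is homotopically nontrivial in $N$. In particular, if $G$ meets $\A$, every piece of $G$ cut along $\A$ has $\chi\leq0$.
\end{lemma}

\begin{proof}
Surgery on $G$ along a disk raises $\chi$ by two and produces at most two components. One of them represents the nonzero class. Its Euler characteristic is at least $\chi(G)$, and is larger unless the boundary of the disk bounds a disk in $G$. This excludes compressing disks. If a curve of $G\cap\A$ were trivial in $N$, it would bound a disk in $\A$, and surgery along an innermost such disk would reduce the number of curves.
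\end{proof}

\subsection{Closing up the surface}
Let $H^+$ be the disjoint union of $H$ with one or two solid tori, each containing a standard properly embedded M\"obius band. Let $P^+$ be the union of $P$ and these bands, and let $\gamma^+=\partial P^+$. Choose the number of solid tori so that $\gamma^+$ has an odd number of components. Lemma \ref{lem:inj} holds also for $(H^+,\gamma^+)$.

Let $R$ be a connected oriented surface with the same number of boundary components as $\gamma^+$ and with $\chi(R)\leq-4m$. Note that $\chi(R)$ is odd. Glue $\partial R\times I$ to a neighborhood of $\gamma^+$ in $\partial H^+$ so as to obtain an oriented manifold
\[
M=H^+\cup(R\times I).
\]
It contains a closed connected immersed surface $F=P^+\cup(R\times\{\frac12\})$. Replacing $P$ by $S_1$ gives a closed connected embedded surface $F_1$. Both are non-orientable, and
\begin{equation}\label{eq:chi}
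\chi(F)=\chi(R)-6m,\qquad\chi(F_1)=\chi(R)-8m .
\end{equation}

Up to homotopy, $M$ is a graph with one 2-cell attached. The boundary of this cell is homologous to $\gamma^+$, suitably oriented. This class is divisible by two, since $\gamma^+$ bounds $P^+$. It has coefficient $\pm2$ on the core of each solid torus, so it is twice a primitive class. Consequently
\[
H_1(M)\cong\Z^g\oplus\Z_2,\qquad H_2(M)=0,\qquad H_2(M;\Z_2)=\Z_2
\]
for some $g$. The last group is detected by intersection with an interval fiber of $R\times I$, and its generator is $[F]=[F_1]$. It follows also that $T=\partial M$ is connected of genus $g$.

\begin{proposition}\label{prop:M}
If a closed connected surface $G\subset M$ is nonzero in $H_2(M;\Z_2)$, then $\chi(G)\leq\chi(F_1)$.
\end{proposition}

\begin{proof}
The annuli $\A=\partial R\times I$ are $\pi_1$-injective on both sides, and hence in $M$. Choose $G$ as in Lemma \ref{lem:min}. It meets $\A$, because $H^+$ and $R\times I$ have no second homology.

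Consider a component of $G\cap(R\times I)$. It misses $R\times\{0\}$, into which every loop can be homotoped, so it is two-sided. It is incompressible, since $G$ has no compressing disk and no piece of $G$ is a disk. By Waldhausen's classification of incompressible surfaces in a product \cite[Proposition 3.1 and Corollary 3.2]{Wald}, it is either a parallel copy of $R$ or an annulus parallel into $\A$. An outermost annulus of the second kind could be removed by an isotopy, contradicting minimality. So $G\cap(R\times I)$ consists of $k$ copies of $R$, and $k$ is odd because $[G]\neq0$.

All other pieces of $G$ have $\chi\leq0$. If $k\geq3$, then $\chi(G)\leq3\chi(R)\leq\chi(R)-8m$. If $k=1$, then $G\cap H$ is bounded by $\gamma$ up to isotopy, and Proposition \ref{prop:H} gives the same bound.
\end{proof}

\begin{lemma}\label{lem:T}
The surface $T$ is incompressible in $M$. Moreover, a handlebody $H'$ can be glued to $M$ so that $H_1(M\cup H')=\Z_2$, and $[F_1]$ then generates $H_2(M\cup H';\Z_2)$.
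\end{lemma}

\begin{proof}
Choose a compressing disk meeting $\A=\partial R\times I$ minimally. The usual innermost and outermost arguments remove closed curves and arcs that are inessential in $\A$. If an arc remains, an outermost one in the disk cuts off a disk in $H^+$ or in $R\times I$ whose boundary meets $\gamma^+$ exactly once. This is impossible modulo two, because $\gamma^+$ bounds a surface on each side. So the disk misses $\A$. Its boundary then lies in $\partial H^+-\gamma^+$ or in $R\times\partial I$. These surfaces are $\pi_1$-injective in the corresponding pieces, which is a contradiction.

Let $\Lambda$ be the image of $H_1(T)\to H_1(M)$. It has index two, since $H_1(M,T)\cong H^2(M)\cong\Z_2$, and it pairs trivially with $F_1$ modulo two. Let $\kappa\subset F_1$ be a simple closed curve dual to $w_1(F_1)$. Then $2[\kappa]=0$, and
\[
\kappa\cdot F_1\equiv w_1(F_1)^2\equiv\chi(F_1)\equiv1\pmod2 .
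\]
Thus $H_1(M)=\Lambda\oplus\langle\kappa\rangle$ and $\Lambda\cong\Z^g$. The kernel of $H_1(T)\to\Lambda$ is a Lagrangian direct summand. Attach $H'$ so that its meridians span a complementary Lagrangian summand. This kills exactly $\Lambda$. The class $[F_1]$ remains nonzero because $\kappa\cdot F_1$ is odd.
\end{proof}

\subsection{Closing up the manifold}
Put $L=-\chi(F_1)$, and insert $L$ product layers between $M$ and $H'$:
\[
Y'=M\cup(T\times[0,L])\cup H',\qquad T_i=T\times\{i\}.
\]
A theorem of Myers \cite{Myers} states that every compact orientable 3-manifold without sphere boundary components contains a knot whose exterior is irreducible and boundary-irreducible, and in which every incompressible annulus or torus is boundary-parallel. Choose such a knot $J_i$ in $T\times[i-1,i]$ for $1\leq i\leq L$, and such a knot $J_{L+1}$ in $H'$.

Let $Y$ be obtained from $Y'$ by replacing each $N(J_i)$ with a trefoil exterior $C_i$, with the Seifert longitude glued to the meridian of $J_i$. There is a map $Y\to Y'$ that is the identity outside the $C_i$ and sends each $C_i$ to $N(J_i)$ by a homology equivalence. It induces isomorphisms on homology. Hence $H_1(Y)=\Z_2$, and $[F]=[F_1]$ generates $H_2(Y;\Z_2)=\Z_2$.

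\begin{proposition}\label{prop:Y}
If a closed connected surface $G\subset Y$ is nonzero in $H_2(Y;\Z_2)$, then $\chi(G)\leq\chi(F_1)$.
\end{proposition}

\begin{proof}
Let $\A$ be the union of the surfaces $T_i$ and the tori $\partial C_i$. Every piece of $Y$ cut along $\A$ has incompressible boundary, so the components of $\A$ are $\pi_1$-injective in $Y$. Choose $G$ as in Lemma \ref{lem:min}.

We first move $G$ off the $C_i$. Since $G$ is homologous to $F_1$, which misses $\partial C_i$, the intersection $G\cap\partial C_i$ is zero in $H_1(\partial C_i;\Z_2)$. It therefore consists of an even number of parallel essential curves, and these bound disjoint annuli in $\partial C_i$. Replace $G\cap C_i$ with these annuli and push them out of $C_i$. The homology class is unchanged because $H_2(C_i;\Z_2)=0$. The Euler characteristic does not decrease, because the pieces removed have $\chi\leq0$. If any replacement is made, every component of the new surface has $\chi\leq0$. In either case we obtain a connected surface $G'$ with
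\[
[G']\neq0,\qquad\chi(G')\geq\chi(G),
\]
which misses all the $C_i$ and meets the $T_i$ in homotopically nontrivial curves.

\medskip\noindent
\textbf{Case 1}: $G'$ meets each of $T_0,\dots,T_L$. Since $G'$ is connected, for each $1\leq i\leq L$ it has a piece in $T\times[i-1,i]-N(J_i)$ that meets both ends. This piece is not an annulus, by the choice of $J_i$, so it has $\chi\leq-1$. No piece of $G'$ is a disk. Hence $\chi(G')\leq-L=\chi(F_1)$.

\medskip\noindent
\textbf{Case 2}: $G'$ misses some $T_i$. Regard $G'$ as a surface in $Y'$, where it is still nonzero in homology. The surface $T_i$ splits $Y'$ into a copy of $M$ and a handlebody. Since $G'$ cannot lie in the handlebody, it lies in the copy of $M$ and is nonzero there. Proposition \ref{prop:M} gives $\chi(G')\leq\chi(F_1)$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{The $d$-invariant bound}

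\begin{proof}[Proof of Theorem \ref{thm:d}]
Let $Z=W-N^\circ(K)$ and write $\rho=\rho(\Sigma)$. Choose $\lambda$ with $n$ large enough for Corollary \ref{cor:adj}, and with $n\geq\rho$. The 2-handle turns the boundary component $S^1\times S^2$ of $Z$ into $S^3$. Filling this with a ball gives
\[
X=Z\cup(D^2\times S^2),
\]
a cobordism from $Y_0$ to $Y$ obtained from $W$ by surgery on $K$. We have $b_1(X)=0$ and $b_2(X)=2$. If $f$ is the class of $\{pt\}\times S^2$, suitably oriented, then
\[
f\cdot f=0,\qquad D\cdot f=1,\qquad D\cdot D=n .
\]
Thus $D$ and $f$ form a rational basis, $b_2^+(X)=1$, and $\sigma(X)=0$.

Since $H_1(Z)\cong H_1(W)\cong H_1(Y)$, there is an oriented surface in $Z$ running from the core of $\V$ to a knot in $Y$ that represents $a$. Cap it with the core of the 2-handle. Its Poincar\'e dual $\alpha\in H^2(X)$, suitably signed, satisfies
\[
\langle\alpha,f\rangle=1,\qquad\alpha|_{Y_0}=0,\qquad\alpha|_Y=\epsilon PD(a)
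\]
for some $\epsilon=\pm1$.

Now let $\s\in\Spinc(Y)$. Extend it over $W$, so that $d(Y_0,\s)=d(Y,\s)$. Its restriction to $Z$ extends over $X$, because $H^2(D^2\times S^2)\to H^2(S^1\times S^2)$ is an isomorphism, and the extension has $\langle c_1(\s),f\rangle=0$. For $j\in\Z$, consider
\[
\vv=\s+\alpha+j\,PD(f).
\]
This restricts to $\s$ on $Y_0$ and to $\s+\epsilon PD(a)$ on $Y$, and $\langle c_1(\vv),f\rangle=2$. Define $A$ by $\langle c_1(\vv),D\rangle=n-2A$. Increasing $j$ by one decreases $A$ by one, so we can choose $j$ with
\[
\rho-2<2A\leq\rho .
\]
Rationally, $c_1(\vv)$ is dual to $2D-(n+2A)f$, and hence $c_1(\vv)^2=-8A$. Corollary \ref{cor:adj} gives
\[
d(Y,\s+\epsilon PD(a))-d(Y,\s)\geq-2A\geq-\rho .
\]
As $\s$ was arbitrary, \eqref{eq:sym} yields
\[
\Delta_Y(a)\leq1-\frac{\chi(\Sigma)+w(\Sigma)}q .
\]
Apply the same argument to $-W$. By Lemma \ref{lem:w} and \eqref{eq:sym}, the inequality holds also with $-w(\Sigma)$ in place of $w(\Sigma)$.
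\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:simple}]
A rational slice surface for $K$ in $Y\times[0,1]$ is a folded surface of the same degree in $Y\times[0,2]$, with $N(K)\times[1,\frac32]$ as the neighborhood of the singular circle. So Theorem \ref{thm:d} gives the inequality. If $K$ is Floer simple and $[K]=a$, then
\[
\Delta_Y(a)-1\leq\Theta_{Y\times I}(a)\leq2\|K\|_{Y\times I}\leq2\|K\|_Y=\Delta_Y(a)-1,
\]
where the last equality is from \cite{NW}. The numbers $\Theta^\partial_{Y\times I}(a)$ and $\Theta_Y(a)$ lie between $\Theta_{Y\times I}(a)$ and $2\|K\|_Y$, so all are equal. Every class in a lens space contains a simple knot, and simple knots are Floer simple.
\end{proof}

\subsection{The $\nu^+$ bound}
We recall the definition from \cite[Section 2]{WY}, which extends that of Hom and Wu \cite{HW}. A relative $\Spinc$ structure $\xi$ for $(Y,K)$ has an underlying $\Spinc$ structure $\s$, an Alexander grading $A(\xi)\in\Q$, and an invariant $V_\xi\in\Z_{\geq0}$. For fixed $\s$, the values of $A(\xi)$ form a coset of $\Z$. The number $\nu^+_\s(Y,K)$ is the least such value with $V_\xi=0$, and $\nu^+(Y,K)=\max_\s\nu^+_\s(Y,K)$.

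We need only the following consequence of the large surgery theorem; see \cite[Theorem 4.1]{OSr} and \cite[Section 4]{HL}. Fix $\xi$. For all sufficiently large $n$, the positive definite 2-handle cobordism from $Y$ to $Y_\lambda(K)$ carries an extension $\vv$ of $\s$ such that
\begin{equation}\label{eq:large}
|\langle c_1(\vv),D\rangle|=n-2A(\xi),\qquad
d(Y_\lambda(K),\vv)-d(Y,\s)=\frac{c_1(\vv)^2-1}4-2V_\xi .
\end{equation}
Here $D$ is the rational class given by the core of the handle.

\begin{proof}[Proof of Theorem \ref{thm:nu}]
Let $W$ be the homology cobordism, from $Y_0$ to $Y$, and let $\s\in\Spinc(Y)$. Choose $\xi$ over $\s$ with
\[
\rho(\Sigma)-2<2A(\xi)\leq\rho(\Sigma).
\]
For large $n$, the manifold $X_\lambda$ is a cobordism from $Y_0$ to $Y_\lambda(K)$ with $b_1=0$ and $b_2=\sigma=1$. The class $D$ in \eqref{eq:large} agrees with that of Section \ref{sec:writhe}, because $H_2(W;\Q)=0$. Extend $\vv$ over $W$, so that $d(Y_0,\vv)=d(Y,\s)$. Corollary \ref{cor:adj} gives
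\[
d(Y_\lambda(K),\vv)-d(Y,\s)\geq\frac{c_1(\vv)^2-1}4 .
\]
By \eqref{eq:large}, $V_\xi=0$. Hence $2\nu^+_\s(Y,K)\leq2A(\xi)\leq\rho(\Sigma)$ for every $\s$, which is the first inequality. The second follows by reversing orientations and using Lemma \ref{lem:w}. Adding the two and taking the infimum over $\Sigma$ gives the last assertion.
\end{proof}

\subsection{The gap between dimensions three and four}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Take $Y$, $F$ and $F_1$ from Section \ref{sec:closed}. Write $\varphi\colon F\to Y$ for the immersion, and extend the height $t$ from $P$ to a function $F\to(0,1)$. All double points of $\varphi$ come from $P$, so $(\varphi,t)$ embeds $F$ in $Y\times I$. The vertical vector field is nowhere tangent to this surface, so its normal Euler number is zero. A closed connected non-orientable surface in $Y$ is one-sided, and hence is nonzero in $H_2(Y;\Z_2)$. Part (2) therefore follows from \eqref{eq:chi} and Proposition \ref{prop:Y}, with $h=2-\chi(F)$.

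For part (1), let $S$ be a rational Seifert surface for any knot in the class $a$. Its boundary is either one curve winding twice along the knot or two parallel longitudes. Adding a M\"obius band or an annulus gives a closed connected surface with the same Euler characteristic. The Bockstein of its mod $2$ class is $a\neq0$. Proposition \ref{prop:Y} now gives
\begin{equation}\label{eq:lower}
\Theta_Y(a)\geq-\tfrac12\chi(F_1)=-\tfrac12\chi(F)+m .
\end{equation}
It remains to turn $F$ into a Seifert framed rational slice surface.

\medskip\noindent
\textbf{The knot.} Let $\alpha_1,\dots,\alpha_{2m}$ be the arcs in which the upper strips of the connecting handles meet the cocores. By (L) and (C), the orientations of the disks extend over $P-\bigcup\alpha_j$ and change across each $\alpha_j$. Orient also $R$ and the complements of the cores in the M\"obius bands. The set across which these orientations change is a closed 1-manifold $K_0\subset F$. It consists of the $\alpha_j$, the cores of the M\"obius bands, and some arcs and circles of $\gamma^+$.

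Let $F_0\subset F$ be the union of $R$, the M\"obius bands, and a thin collar of $\partial P$ in $P$. This subsurface is connected, contains no double points, and meets every component of $K_0$. If $K_0$ is disconnected, some arc in $F_0$ joins two different components and otherwise misses $K_0$. Band them together along this arc, and reverse the orientation inside the band.

After finitely many such moves we have a simple closed curve $K\subset F$, and an orientation of $F-K$ that changes across $K$. Both sides induce the same orientation on $K$. The curve $K$ meets the double point set only at the midpoints of the $\alpha_j$, and there it lies on the upper strip. So $\varphi$ embeds $K$ in $Y$. Its class is the Bockstein of $[F]\neq0$, which is $a$ because $H_2(Y)=0$.

\medskip\noindent
\textbf{The surface.} Choose a thin $N(K)\subset Y$. Its preimage in $F$ consists of a regular neighborhood $\nu$ of $K$ and $2m$ meridian disks, one in the lower strip of each connecting handle. Let $\Sigma=F-\nu^\circ$. This surface is oriented and has $\chi(\Sigma)=\chi(F)$. It is connected, since otherwise reversing the orientation on one side of $K$ would orient $F$.

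Increase $t$ in a thin collar of $\partial\Sigma$ so that it reaches $1$ along $\partial\Sigma$. Every double point in this collar lies on an upper strip, so $(\varphi,t)$ remains an embedding. Thus $\Sigma$ is a rational slice surface of degree two for $K$, with boundary on $\partial N(K)\times\{1\}$.

\medskip\noindent
\textbf{The framing.} After the $2m$ meridian disks are removed, $\varphi$ maps $\Sigma$ into the exterior of $K$. In the homology of the exterior we therefore have
\[
[\partial\Sigma]=\pm\Big(\sum_j\epsilon_j\Big)[\mu],
\]
where $\epsilon_j$ is the sign of the intersection of $\alpha_j$ with the lower strip. At either end of the handle, $\alpha_j$ is oriented parallel to the over-strand, and the lower strip is oriented compatibly with the disk bounded by the under-strand. So, up to one overall sign, $\epsilon_j$ is the common sign of the two crossings joined by the handle. There are $m$ connecting handles at the positive crossings $c_2$ and $m$ at the negative crossings $c_5$. The sum is zero, and $\partial\Sigma$ is null-homologous in the exterior. Since its degree is the order of $K$, the surface $\Sigma$ is Seifert framed.

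Together with \eqref{eq:lower}, this gives
\[
\Theta^\partial_{Y\times I}(a)\leq2\|K\|^\partial_{Y\times I}\leq-\tfrac12\chi(F)\leq\Theta_Y(a)-m .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BW} G. Bredon and J. Wood, \textit{Non-orientable surfaces in orientable 3-manifolds.} Invent. Math., \textbf{7}: 83--110, 1969.
\bibitem{CG} D. Calegari and C. Gordon, \textit{Knots with small rational genus.} Comment. Math. Helv., \textbf{88}(1): 85--130, 2013.
\bibitem{Gabai} D. Gabai, \textit{Foliations and the topology of 3-manifolds.} J. Differential Geom., \textbf{18}(3): 445--503, 1983.
\bibitem{Garside} F. Garside, \textit{The braid group and other groups.} Quart. J. Math. Oxford, \textbf{20}: 235--254, 1969.
\bibitem{HL} M. Hedden and A. Levine, \textit{A surgery formula for knot Floer homology.} arXiv:1901.02488.
\bibitem{HR} M. Hedden and K. Raoux, \textit{A 4-dimensional rational genus bound.} arXiv:2308.16853.
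\bibitem{HW} J. Hom and Z. Wu, \textit{Four-ball genus bounds and a refinement of the Ozsv\'ath--Szab\'o tau invariant.} J. Symplectic Geom., \textbf{14}(1): 305--323, 2016.
\bibitem{LRS} A. Levine, D. Ruberman and S. Strle, \textit{Nonorientable surfaces in homology cobordisms.} With an appendix by I. Gessel. Geom. Topol., \textbf{19}(1): 439--494, 2015.
\bibitem{Myers} R. Myers, \textit{Simple knots in compact, orientable 3-manifolds.} Trans. Amer. Math. Soc., \textbf{273}(1): 75--91, 1982.
\bibitem{NW} Y. Ni and Z. Wu, \textit{Heegaard Floer correction terms and rational genus bounds.} Adv. Math., \textbf{267}: 360--380, 2014.
\bibitem{OSa} P. Ozsv\'ath and Z. Szab\'o, \textit{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary.} Adv. Math., \textbf{173}(2): 179--261, 2003.
\bibitem{OSr} P. Ozsv\'ath and Z. Szab\'o, \textit{Knot Floer homology and rational surgeries.} Algebr. Geom. Topol., \textbf{11}(1): 1--68, 2011.
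\bibitem{PWY} J. Park, Z. Wu and J. Yang, \textit{Local knots, $\nu^+$-sharp knots, and rational slice genus.} arXiv:2603.18619.
\bibitem{Ras} J. Rasmussen, \textit{Lens space surgeries and a conjecture of Goda and Teragaito.} Geom. Topol., \textbf{8}: 1013--1031, 2004.
\bibitem{Tur} V. Turaev, \textit{A function on the homology of 3-manifolds.} Algebr. Geom. Topol., \textbf{7}(1): 135--156, 2007.
\bibitem{VC} C. Van Cott, \textit{Ozsv\'ath--Szab\'o and Rasmussen invariants of cable knots.} Algebr. Geom. Topol., \textbf{10}(2): 825--836, 2010.
\bibitem{Wald} F. Waldhausen, \textit{On irreducible 3-manifolds which are sufficiently large.} Ann. of Math., \textbf{87}: 56--88, 1968.
\bibitem{Wu} Z. Wu, \textit{A cabling formula for the $\nu^+$ invariant.} Proc. Amer. Math. Soc., \textbf{144}(9): 4089--4098, 2016.
\bibitem{WY} Z. Wu and J. Yang, \textit{Rational genus and Heegaard Floer homology.} arXiv:2307.06807.

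\end{thebibliography}
\end{document}
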